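# Critical pump amplitude and absence of turbulence in resonantly driven polariton superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a resonantly driven polariton fluid flowing past an obstacle is free of vortices, keeping the quantum pressure and the losses. Above an explicit pump amplitude, which does not depend on the obstacle, we prove that there is a unique stationary flow, that it has no vortex, and that it attracts localized perturbations of any size. For wide smooth obstacles, we prove that the critical velocity grows at least linearly with the width, so the transition is not the passage from an elliptic to a hyperbolic equation. For single-humped obstacles of this kind and of given height, we find in closed form a pump amplitude above which the flow has no vortex at any velocity. This amplitude is optimal in the limit of weak losses.

## 1 Introduction

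A superfluid flows steadily around an obstacle up to a critical velocity, beyond which it sheds vortices. Frisch, Pomeau and Rica [1] located this threshold by dropping the quantum pressure and asking when the stationary continuity equation becomes hyperbolic. For conservative fluids, subsonic vortex-free flows have since been constructed rigorously [2], and the critical velocity has been estimated for obstacles with corners [3].

Polariton fluids also show superfluid behaviour [4], but they decay and must be fed by a laser. For a resonant plane-wave pump, and with $\hbar=m=1$, the field obeys

$$
i\partial_t\psi=\big(K+V+g|\psi|^2-\Delta-i\kappa\big)\psi+Fe^{ivx},\qquad K=-\tfrac12\nabla^2 ,\tag{1}
$$

where $\mathbf x=(x,y)$. Here $g>0$ is the interaction strength, $\Delta$ the detuning, $\gamma=2\kappa>0$ the loss rate, $F>0$ the pump amplitude and $v\ge0$ the velocity imposed by the pump. The pump tends to lock the phase, which hinders vortices [5]. It can also open a gap in the excitation spectrum; see Ref. [6] for a review.

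Pigeon and Aftalion [7] adapted the argument of Ref. [1] to Equation (1). They proposed that vortex emission starts when the largest local velocity and the density $n$ at the same point satisfy

$$
v_{\max}^2=gn+\frac{F}{2\sqrt n},\tag{2}
$$

and compared this with simulations. The relation is heuristic, and it involves the unknown flow. With Hakim [8], they later studied the bistable fluid in one dimension. They found transitions between stationary states which the Landau criterion does not predict, and described them by a formal reduction to an ordinary differential equation.

On the rigorous side, a global attractor is known to exist in bounded planar domains [9]. On a lattice, it reduces to one trajectory under strong damping [10]. In one dimension and without an obstacle, periodic stationary solutions are constant for large detuning [11]. We know of no earlier proof that a pump suppresses vortices in the flow past an obstacle.

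In this work we give such proofs, with thresholds expressed in the control parameters. Theorem 1 covers all repulsive obstacles, all velocities and arbitrarily weak losses. Theorem 2 justifies the reduction of Ref. [8], in two dimensions and with stability. Theorem 3 gives the critical pump amplitude for wide obstacles.

## 2 Equations

The fluid fills a set $\Omega$, which is either the plane or the complement of a compact set with smooth boundary. In the second case $\psi=0$ on $\partial\Omega$. The potential $V\geq0$ is bounded and compactly supported. We write

$$
E=v^2/2,\qquad \delta=\Delta-E,\qquad \langle f,h\rangle=\operatorname{Re}\int\bar fh ,
$$

and $\|\cdot\|$ for the $L^2$ norm. A *stationary flow* is a bounded time-independent solution of (1). It is *stable* if small perturbations in $\mathcal X=H^2\cap H^1_0(\Omega)$ decay exponentially in $\mathcal X$.

Without an obstacle, a plane wave of density $n_\infty$ solves (1) when

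$$
gF^2=\mu(a^2+\kappa^2),\qquad \mu=gn_\infty,\quad a=\mu-\delta .\tag{3}
$$

The right-hand side increases with $\mu$ for $\mu>\max(0,\delta)$. There is thus at most one such wave with $a>0$. We call it the high-density state $\psi_\infty$.

Instead of the Madelung variables, we use two identities. For the first, take a parameter $s>0$ and set

$$
\psi_0=-\frac{Fe^{ivx}}{s+E-i\kappa},\qquad r=|\psi_0|,\qquad \chi=\psi-\psi_0,\qquad G=r^2-|\chi|^2 .
$$

With $n=|\psi|^2$ and $W=V+gn-\Delta$, the stationary equation becomes

$$
K\chi=\mathcal N(\chi):=-(W-i\kappa)\chi-(W-s)\psi_0 .
$$

Since $2\operatorname{Re}(\bar\chi\psi_0)=n-2r^2+G$, every $\chi$ satisfies

$$
-2\operatorname{Re}\big(\bar\chi\,\mathcal N(\chi)\big)=(W-s)n+2sr^2-(W+s)G .\tag{4}
$$

Moreover $KG=|\nabla\chi|^2-2\operatorname{Re}(\bar\chi K\chi)$. Hence a stationary flow satisfies

$$
(K+W+s)G=|\nabla\chi|^2+(W-s)n+2sr^2 .\tag{5}
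$$

If $G>0$, then $\operatorname{Re}(\psi/\psi_0)>0$, and there is no vortex.

For the second identity, let $\psi_*$ be a stationary flow of density $n_*$, and let $\psi=\psi_*+\eta$ solve (1). Define

$$
L_\theta=K+V+\theta gn_*-\Delta,\qquad p=\operatorname{Re}(\bar\psi_*\eta),\qquad d=|\eta|^2,\qquad S=|\psi|^2-n_*=2p+d .
$$

Then

$$
i\partial_t\eta=(L_1-i\kappa)\eta+gS\psi ,\tag{6}
$$

and

$$
2\operatorname{Re}(\bar\eta S\psi)=S(S+d)=2\big(d+\tfrac32p\big)^2-\tfrac12p^2,\qquad p^2\le n_*d .\tag{7}
$$

## 3 Results

Below, $C$ and $c$ denote positive constants which may change from line to line.

### 3.1 Estimates for an arbitrary obstacle

For $\Delta>0$, let

$$
gF_1^2=\inf_{s>0}\frac{(s+\Delta)^2}{4s}\big[(s+E)^2+\kappa^2\big],\tag{8}
$$

$$
gF_2^2=\inf_{s>\Delta/3}4\big(2\sqrt s-\sqrt{3s-\Delta}\big)^2\big[(s+E)^2+\kappa^2\big].\tag{9}
$$

For $\Delta\le0$, let $F_1=F_2=0$.

**Theorem 1.** *Let $\Omega$ and $V$ be as in Section 2.*

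*(a) If $F>F_1$, there is a stable stationary flow $\psi_*\in\psi_\infty+H^2(\Omega)$. It does not vanish in $\Omega$, and its phase stays within $\pi/2$ of that of a plane wave.*

*(b) If $F>F_2$, then $\psi_*$ is the only stationary flow. Every solution of (1) with initial value in $\psi_*+\mathcal X$ is global and satisfies $\|\psi(t)-\psi_*\|_{H^2}\le Ce^{-\gamma t/2}$, with $C$ depending on the solution.*

In case (b) the convergence is uniform. All vortices therefore disappear in finite time outside any fixed neighbourhood of $\partial\Omega$, and everywhere if $\Omega=\mathbb R^2$. Taking $s=4\Delta/3$ in (9), we see that sustained turbulence requires

$$
\Delta>0\qquad\text{and}\qquad gF^2\le\frac{4\Delta}3\left[\Big(\frac{4\Delta}3+\frac{v^2}2\Big)^2+\frac{\gamma^2}4\right],\tag{10}
$$

whatever the size, shape and height of the obstacle.

**Choice of parameters.** Take $\theta=1$ in case (a) and $\theta=3/4$ in case (b). Put $b=gr^2$, so that $gF^2=b[(s+E)^2+\kappa^2]$. We can choose $s$ such that

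$$
\Delta+s+(1-\theta)b<2\sqrt{bs}.\tag{11}
$$

For $\Delta\le0$, take $b=s$. For $\Delta>0$, solving (11) for $b$ shows that (8) and (9) are the infima of the admissible values of $gF^2$. All larger values are admissible, because (11) is preserved when $b$ and $s$ are multiplied by the same factor greater than one. This also shows $F_1\le F_2$.

By (11), there is $\sigma\in(0,s)$ such that

$$
P(n):=gn^2-\big(\Delta+s+(1-\theta)b\big)n+(s-\sigma)r^2>0\qquad\text{for all } n\ge0 .
$$

**Existence.** Since $V\ge0$, Equation (4) gives $-2\operatorname{Re}(\bar\chi\mathcal N)\ge P(n)>0$ on the circle $|\chi|=r$. We can thus use an invariant region argument, in the spirit of Ref. [12].

Let $\Pi$ be the radial projection onto the disc $|\chi|\le r$. On $\Omega\cap\{|\mathbf x|<\ell\}$, with $\ell$ large, consider $K\chi=\mathcal N(\Pi\chi)$ with boundary value $-\psi_0$. The right-hand side is bounded, so Schauder's fixed point theorem gives a solution. On the open set $\{|\chi|>r\}$,

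$$
\tfrac12\nabla^2|\chi|^2=|\nabla\chi|^2-2\operatorname{Re}\big(\bar\chi\,\mathcal N(\Pi\chi)\big)>0,
$$

while $|\chi|=r$ on its boundary. By the maximum principle this set is empty. Local elliptic estimates allow us to let $\ell\to\infty$ along a subsequence. We obtain a stationary flow $\psi_*$ with $0\le G\le r^2$.

**Positivity.** Equation (5) and $G\le r^2$ give

$$
(L_\theta-\sigma)G\ge P(n_*)>0 .
$$

The strong maximum principle yields $G>0$ in $\Omega$, which is the claim on zeros and on the phase. For $\eta\in C_c^\infty(\Omega)$, integration by parts gives

$$
\langle\eta,(L_\theta-\sigma)\eta\rangle=\frac12\int G^2\Big|\nabla\frac\eta G\Big|^2+\int\frac{(L_\theta-\sigma)G}{G}\,|\eta|^2\ge0 .
$$

Therefore

$$
L_1\ge L_\theta\ge\sigma\quad\text{on }H^1_0(\Omega).\tag{12}
$$

**Behaviour at infinity and uniqueness.** Without an obstacle, $\chi=\xi e^{ivx}$ is a solution when $e^{-ivx}\mathcal N(\chi)-E\xi=0$. This vector field points inwards on $|\xi|=r$, so it has a zero in the disc. Applying (12) to the resulting plane wave gives $\theta gn_\infty-\Delta\ge\sigma$. This wave is therefore $\psi_\infty$.

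Let $\varphi$ be a real, exponentially decaying weight, and let $\psi$ be a bounded stationary solution on its support. Pairing (6) with $\varphi^2\eta$ gives

$$
\langle\varphi\eta,L_1\varphi\eta\rangle+\frac g2\int\varphi^2S(S+d)=\frac12\int|\nabla\varphi|^2d .\tag{13}
$$

First take $\psi=\psi_\infty$ and $\varphi=\varphi_0e^{-\beta|\mathbf x|}$, where $\varphi_0$ vanishes near the obstacle and equals 1 far away. Since $S(S+d)\ge Sd$, the left-hand side is at least

$$
\tfrac12\langle\varphi\eta,L_1\varphi\eta\rangle+\tfrac12\langle\varphi\eta,(K+gn_\infty-\Delta)\varphi\eta\rangle\ge\sigma\|\varphi\eta\|^2 .
$$

The right-hand side is at most $C+\beta^2\|\varphi\eta\|^2$. Letting $\beta\to0$ gives $\psi_*-\psi_\infty\in L^2$, and then $\psi_*-\psi_\infty\in H^2$ by elliptic regularity.

In case (b), take for $\psi$ any stationary flow, and $\varphi=e^{-\beta|\mathbf x|}$. By (7), the left-hand side of (13) is at least $\langle\varphi\eta,L_{3/4}\varphi\eta\rangle\ge\sigma\|\varphi\eta\|^2$. Choosing $\beta^2<2\sigma$ forces $\eta=0$.

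**Stability.** The real-linear operator $\mathcal A\eta=L_1\eta+2gp\,\psi_*$ is self-adjoint on $\mathcal X$, and $\mathcal A\ge\sigma$. The flow $T(t)$ of $\partial_t\eta=-i\mathcal A\eta$ conserves $\langle\eta,\mathcal A\eta\rangle$ and $\langle i\eta,\mathcal A^{-1}i\eta\rangle$. It is thus bounded, uniformly in $t$, on $H^1_0$ and on $H^{-1}$, and by interpolation on $L^2$. It commutes with its generator, which is an isomorphism from $\mathcal X$ to $L^2$, so it is also uniformly bounded on $\mathcal X$.

Hence $Y=\sup_{\tau\in\mathbb R}\|T(\tau)\eta\|_{H^2}$ is an equivalent norm on $\mathcal X$, invariant under $T$. The nonlinear part of (6) is $g(d\psi_*+S\eta)$. It is locally Lipschitz on $\mathcal X$, with norm at most $C(\|\eta\|_\infty+\|\eta\|_\infty^2)Y$. Duhamel's formula gives local existence and, for the upper right derivative,

$$
\dot Y\le\big(-\kappa+C\|\eta\|_\infty+C\|\eta\|^2_\infty\big)Y .\tag{14}
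$$

Since $\|\eta\|_\infty\le CY$, small perturbations decay exponentially. This proves (a).

**Global attraction.** Consider the relative energy

$$
\mathcal E=\langle\eta,L_1\eta\rangle+\frac g2\int S^2,
$$

which controls $\|\eta\|_{H^1}^2$ by (12). Its gradient is $2(L_1\eta+gS\psi)$, so only the loss term in (6) changes it. Using (7), we find $\dot{\mathcal E}=-2\kappa\mathcal D$, where

$$
\mathcal D=\langle\eta,L_1\eta\rangle+\frac g2\int S(S+d)\ \ge\ \langle\eta,L_{3/4}\eta\rangle+g\int\big(d+\tfrac32p\big)^2\ \ge\ \sigma\|\eta\|^2 .
$$

We have $S^2\le2(d+\frac32p)^2+\frac12p^2$ and $gn_*\le4b$. Hence $\mathcal E\le\mathcal D+2b\|\eta\|^2\le(1+2b/\sigma)\mathcal D$. It follows that $\|\eta\|_{H^1}\le Ce^{-\nu t}$ for some $\nu>0$, whatever the size of the initial perturbation.

We now use the Brezis–Gallouet inequality [13]: if $\|h\|_{H^1(\Omega)}\le1$, then $\|h\|_\infty^2\le C\big(1+\log(1+\|h\|_{H^2})\big)$. Applied to $\eta e^{\nu t}/C$, it gives

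$$
\|\eta\|_\infty+\|\eta\|_\infty^2\le Ce^{-\nu t/2}\log(e+Y).
$$

By (14), the derivative of $\log\log(e+Y)$ is at most $Ce^{-\nu t/2}$. So $Y$ is bounded and the solution is global. Using (14) once more gives $Y\le Ce^{-\kappa t}$. This proves (b). ∎

### 3.2 Wide obstacles

We now take $\Omega=\mathbb R^2$ and $V(\mathbf x)=U(\mathbf x/R)$, with $0\le U\in C_c^\infty$. We vary $v$ and $R$ at fixed $\delta,F,g,\kappa$, which amounts to moving the obstacle through a given fluid. We assume that the high-density state exists. Then $z=\psi/\psi_\infty$ solves

$$
i(\partial_t+v\partial_x)z=Kz+f(z,V),\qquad f(z,V)=Vz+\mu(|z|^2-1)z+(a-i\kappa)(z-1).\tag{15}
$$

For $w>0$, let $Z_w(X_1,X_2)$ solve

$$
iw\,\partial_{X_1}Z_w=f(Z_w,U),\qquad Z_w=1\ \text{upstream of the obstacle}.\tag{16}
$$

This is the reduced equation of Ref. [8], written on each streamline.

For each $V\ge0$, the equation $f(z,V)=0$ has a unique root $z_e(V)$ for which $a_V:=V+\mu|z|^2-\delta$ is positive. It is given by

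$$
z_e=\frac{a-i\kappa}{a_V-i\kappa},\qquad (a_V-V+\delta)(a_V^2+\kappa^2)=gF^2 .
$$

This root is smooth in $V$, and $a_V\ge a$. We set $Z_0=z_e(U)$.

**Theorem 2.** *There are $w_0,R_0,C>0$ such that, for $R\ge R_0$ and $0\le v\le w_0R$, Equation (1) has a stable stationary flow $\psi_{R,v}$ without zeros, which satisfies*

$$
\big\|\psi_{R,v}/\psi_\infty-Z_{v/R}(\cdot/R)\big\|_{H^2}\le C/R .\tag{17}
$$

*If $a>\mu/4$, a stable stationary flow satisfying (17) exists for every $v\ge0$, with $R_0$ and $C$ independent of $v$.*

The first statement includes bistable fluids. The condition $a>\mu/4$ is that of monostability at zero loss.

**Motion along a streamline.** The function $\zeta(t)=Z_w(X_1+wt,X_2)$ solves $i\dot\zeta=f(\zeta,V(t))$, with $V(t)=U(X_1+wt,X_2)$. Put

$$
S=|\zeta|^2-1,\qquad d=|\zeta-1|^2,\qquad H(\zeta)=\tfrac\mu2S^2+ad .
$$

Then $\dot\zeta=-i\partial_{\bar\zeta}(H+V|\zeta|^2)-\kappa(\zeta-1)$, and so

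$$
\frac{d}{dt}\big(H+V|\zeta|^2\big)=\dot V|\zeta|^2-\kappa D,\qquad D=2ad+(\mu S+V)(S+d).\tag{18}
$$

Let $A=V+2\mu|\zeta|^2-\delta$ and $B=\mu\zeta^2$. We claim that the propagator of

$$
i\dot\eta=(q+A-i\kappa)\eta+B\bar\eta\tag{19}
$$

over a time $\tau\geq0$ has norm at most $C_0e^{-\nu\tau}$, for some $\nu>0$. The bound is uniform in $q\ge0$, in the streamline, in the initial time and in the values of $w$ covered by the theorem.

For small $w$, let $A_e,B_e$ be the coefficients evaluated at $z_e(V(t))$, and set

$$
Q=(q+A_e)|\eta|^2+\operatorname{Re}(B_e\bar\eta^2).
$$

Since $A_e-|B_e|\ge a$, the form $Q$ is comparable to $(1+q)|\eta|^2$. It is conserved by the lossless equation with constant coefficients $A_e,B_e$. Apply it first to $\eta=\zeta-z_e(V(t))$, with $q=0$. As long as $Q\le1$,

$$
\dot Q\le(-2\kappa+Cw+C\sqrt Q)\,Q+Cw\sqrt Q .
$$

Since $Q=0$ upstream, we get $|\zeta-z_e|\le Cw$ for $w\le w_0$, with $w_0$ small. In particular, $|Z_w|$ is bounded below. For solutions of (19) we then have $\dot Q\le(-2\kappa+Cw)Q\le-\kappa Q$, which is the claim.

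Now let $w\ge w_0$ and $a>\mu/4$. The trajectory is bounded, because $\frac d{dt}|\zeta|\le-\kappa|\zeta|+|a-i\kappa|$. It crosses the obstacle in a time at most $C/w_0$. Afterwards, (7) with $n_*=1$ and (18) give $\dot H\le-cH$. Thus $\int(|\zeta-1|+V)\,dt\le C$. Using $Q$ with coefficients evaluated at $\zeta=1$, $V=0$, we find

$$
\dot Q\le\big(-2\kappa+C|\zeta-1|+CV\big)Q,
$$

and the claim follows. In both cases $Z_w\to1$ exponentially downstream.

A derivative $\partial^\alpha Z_w$, with $|\alpha|\geq1$, solves (19) with $q=0$ and a source $h_\alpha$. This source is a polynomial in $Z_w$, $\bar Z_w$, their lower derivatives and the derivatives of $U$. Each of its terms contains a differentiated factor. Since

$$
|\partial^\alpha Z_w(X_1,X_2)|\le C_0\int_0^\infty e^{-\nu\tau}|h_\alpha(X_1-w\tau,X_2)|\,d\tau ,
$$

induction bounds $\partial^\alpha Z_w$ in $L^2\cap L^\infty$, uniformly in $w$. For $w=0$ this is immediate. The approximate solution $Z=Z_{v/R}(\cdot/R)$ therefore has a residual $\|KZ\|_{H^2}\le C/R$.

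**Decay of linear perturbations.** In the frame of the fluid, the linearization of (15) at $Z$ reads

$$
i\partial_t\eta=(K+A-i\kappa)\eta+B\bar\eta .\tag{20}
$$

At each point, $A$ and $B$ are those of a trajectory $\zeta$. They are bounded, their first and second spatial derivatives are $O(1/R)$, and $\partial_tB$ is bounded. Over bounded times, the propagator is thus bounded on $H^{-1}$, $L^2$, $H^1$ and $H^2$, uniformly in $v$ and $R$.

Fix $\tau$ such that $C_0e^{-\nu\tau}\le1/8$ and $e^{-\kappa\tau}\le1/8$. We split the initial value into wave numbers above and below a cutoff $N$.

If $\eta_0$ has only wave numbers above $N$, then $\|\eta\|_{H^{-1}}\le C\|\eta_0\|/N$ during the time $\tau$. Let $I=\int\bar B\,\eta\,(1+K)^{-1}\eta$, so that $|I|\le C\|\eta\|\|\eta\|_{H^{-1}}$. Equation (20) and an integration by parts give

$$
i\dot I=2\int\bar B\eta^2+O\big(\|\eta\|\|\eta\|_{H^{-1}}\big),\qquad
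\frac d{dt}\|\eta\|^2=-2\kappa\|\eta\|^2-2\operatorname{Im}\int\bar B\eta^2 .
$$

The integrals cancel in the derivative of $\|\eta\|^2+\operatorname{Re}I$. We obtain $\|\eta(\tau)\|^2\le(e^{-2\kappa\tau}+C/N)\|\eta_0\|^2$, and we fix $N$ so that $\|\eta(\tau)\|\le\|\eta_0\|/4$.

If $\eta_0$ has only wave numbers below $N$, then $\|\eta\|_{H^1}\le CN\|\eta_0\|$. Take a smooth partition $\sum_j\varphi_j^2=1$ at scale $\sqrt R$, with centres $\mathbf x_j$. Each $\varphi_j\eta$ solves (20) with coefficients frozen at $\mathbf x_j$ and a source $h_j$, where $\sum_j\|h_j\|^2\le CR^{-1}\|\eta\|_{H^1}^2$. The Fourier transform of its real and imaginary parts reduces the frozen equation to (19), with $q=|\mathbf k|^2/2$. The formula of Duhamel and the inequality of Minkowski then give, for large $R$,

$$
\|\eta(\tau)\|\le\big(\tfrac18+CN/\sqrt R\big)\|\eta_0\|\le\tfrac14\|\eta_0\| .
$$

Adding the two parts, the $L^2$ norm is at least halved over every time interval of length $\tau$. The derivatives of $\eta$ solve (20) with sources involving only lower derivatives, so exponential decay holds in $H^2$ as well.

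**The stationary flow.** In the frame of the obstacle, the linearized equation defines a semigroup with $\|e^{t\mathcal L}\|_{H^2\to H^2}\le Ce^{-ct}$. Let $\mathcal R(\eta)$ be the quadratic and cubic part of $f(Z+\eta,V)$. On the ball of radius $\rho\le1$ in $H^2$, it has Lipschitz constant at most $C\rho$. For large $R$, the map

$$
\eta\mapsto\int_0^\infty e^{t\mathcal L}\big[-i\big(KZ+\mathcal R(\eta)\big)\big]\,dt
$$

is therefore a contraction of a ball of radius $C/R$. Its fixed point gives $\psi_{R,v}$ and (17). The same Lipschitz bound and Gronwall's lemma give stability. Since $H^2\subset L^\infty$, the flow has no zero when $v\le w_0R$. ∎

**The critical velocity.** For $a>\mu/4$, let $v_c(R)$ be the infimum of the velocities at which $\psi_{R,v}$ has a zero. Theorem 2 gives $v_c\ge w_0R$. This order is exact for any profile which is high enough.

To see this, take $U=\lambda U_1$, and a streamline on which $\int U_1\,dX_1=2\pi w_1>0$. Set $w=\lambda w_1$. As in Ref. [8], a fast crossing only rotates the phase: as $\lambda\to\infty$, Equation (16) shows that $Z_w$ converges across the obstacle to $\exp(-i\int^{X_1}U_1/w_1)$. It winds once, and then stays near 1 because $H$ decreases.

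Complete this streamline into a long rectangle whose opposite side misses the obstacle. The winding number of $Z_w$ around it is $\pm1$, and by (17) the same holds for $\psi_{R,wR}$. Hence, for fixed large $\lambda$ and all large $R$,

$$
w_0R\le v_c(R)\le\lambda w_1R .\tag{21}
$$

### 3.3 The critical pump amplitude

We call $U$ *single-humped* if, along each streamline, it is first nondecreasing and then nonincreasing. Radially decreasing obstacles are examples. For a height $V_0>|\delta|$, define

$$
gF_c^2=\frac{2(V_0+\delta)}3\left[\Big(\frac{2V_0-\delta}3\Big)^2+\frac{\gamma^2}4\right].\tag{22}
$$

**Theorem 3.** *(a) Let $F>F_c$, and let $U$ be single-humped with $\max U\le V_0$. For $R$ large enough, the stable flow $\psi_{R,v}$ exists and has no zero for any $v\ge0$.*

*(b) Let $\frac4{27}\max(\delta,0)^3<gF^2<gF_c^2|_{\gamma=0}$. There is a single-humped $U$ of height $V_0$ with the following property. For every small enough $\gamma>0$ and all large $R$, the stable flow at velocity $v=R$ contains a vortex, that is, its phase winds around some loop.*

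The interval in (b) is not empty. Formula (22) thus cannot be lowered in the limit of weak losses.

**Above the threshold.** Note that $\frac23(V_0+\delta)>\frac43\max(\delta,0)$. By (3), the condition $F>F_c$ means $\mu>\frac23(V_0+\delta)$. This implies $a>\mu/4$, and it can be rewritten as

$$
V_0<a+\mu/2=H(0).
$$

By (17), it is enough to show that $H(Z_w)\le V_0$ for all $w>0$, since $|Z_w|$ is then bounded below uniformly in $w$. The case $w=0$ is part of Theorem 2.

Take a streamline which meets the obstacle, and let $t_0=\inf\{t:V(t)>0\}$. For $t>t_0$, set

$$
M(t)=\max_{t'\le t}V(t'),\qquad \Phi=\frac{H+V|\zeta|^2}{M}.
$$

Near $t_0$ we have $|\zeta-1|\le C(t-t_0)V(t)$, so $\Phi\to1$ as $t\downarrow t_0$.

While $V$ rises, $M=V$, and (18) gives $M\dot\Phi=-\dot VH/V-\kappa D$. While $V$ falls, $M$ is constant, and $M\dot\Phi=\dot V|\zeta|^2-\kappa D$. In both cases $M\dot\Phi\le-\kappa D$.

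Suppose that $\Phi\ge1$, so that $H+VS\ge M-V\geq 0$. If $S+d\ge0$, then (7) gives

$$
D\ge2ad+\mu S(S+d)\ge(2a-\mu/2)\,d\ge0 .
$$

If $S+d<0$, then $S<0$, $|S|>d$ and $V\le H/|S|=\mu|S|/2+ad/|S|$. Hence

$$
D=2ad+(\mu|S|-V)(|S|-d)\ge2ad-ad\,\frac{|S|-d}{|S|}\ge0 .
$$

So $\Phi$ cannot increase while it is at least 1. We conclude that $\Phi\le1$, and $H\le M\le V_0$. This proves (a).

**Below the threshold.** First set $\kappa=0$. The hypothesis of (b) then means that $a>\mu/4$ and $V_*:=a+\mu/2<V_0$.

For a constant $V$, let $\zeta(t;V)$ be the trajectory starting from 1. It satisfies $H+VS=0$. At $V=V_*$ this reads

$$
\tfrac\mu2|\zeta|^4+\big(2a-\tfrac\mu2\big)|\zeta|^2-2a\operatorname{Re}\zeta=0 .
$$

The left-hand side is strictly convex, and its gradient does not vanish at 0. Its zero set is therefore a periodic orbit through 1 and 0, and $\zeta(t_*;V_*)=0$ for some $t_*>0$.

At this point $\partial_t\zeta=ia$. Differentiating $H+VS=0$ with respect to $V$ gives $\operatorname{Re}\partial_V\zeta=-1/(2a)$. The zero of the map $(t,V)\mapsto\zeta$ is thus nondegenerate.

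Take $U=U_1(X_1)U_2(X_2)$, where $U_1$ is the indicator function of $[0,2t_*]$ and $U_2$ is a smooth bump of height $V_0$ which crosses $V_*$ transversally. For $w=1$, the solution of (16) has winding number $\pm1$ on a small circle.

On bounded sets, this solution depends continuously on $\kappa$, and on $U_1$ in the $L^1$ norm. The winding number persists when $U_1$ is replaced by a nearby smooth single-humped function of height 1 and $\kappa>0$ is small. Theorem 2 transfers it to $\psi_{R,R}$. This proves (b). ∎

### 3.4 Comparison with the hydrodynamic criterion

Exceeding the threshold (2) does not imply vortex emission. In Theorem 2, the density at infinity is fixed while $v$ ranges from 0 to $w_0R$. The flow passes this threshold by an arbitrarily large factor and remains stable and vortex-free. This happens for wide obstacles, where neglecting the quantum pressure is most natural. The pump and loss terms do not affect the type of the continuity equation, but they dominate it at long wavelengths.

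The same conclusion holds for every obstacle in Theorem 1. Fix $\Delta>0$ and $b=s>4\Delta/3$, and let $v\to\infty$, with $gF^2=b[(s+E)^2+\kappa^2]$. Then $gn_\infty\le4b$, and by (3) the right-hand side of (2) at infinity is $v^2/4+O(1)$. The velocity at infinity is thus about twice the threshold, yet every localized perturbation of the vortex-free flow decays.

We do not claim that $F_1$ and $F_2$ are optimal. At $v=0$ and $\gamma\to0$, the choice $s=0.4\Delta$ gives $gF_2^2\le0.428\,\Delta^3$. Uniqueness fails for $gF^2<4\Delta^3/27$ by bistability, so in this limit $F_2$ is within a factor 1.7 of the best possible value.

For a particular obstacle the gap can be larger. In the units of Ref. [7], take $\Delta=0.3$, $E=0.11$, $\gamma=0.05$ and $g=0.01$. The choices $s=0.06$ and $s=0.16$ give $F_1\le1.27$ and $F_2\le2.04$, whereas the simulations of Ref. [7] place the transition near $0.26$. Our results do not determine the threshold for that small obstacle.

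## 4 Conclusion

For any repulsive obstacle, a pump amplitude above (8) supports a stable vortex-free flow. Above (9), this flow is unique and attracts all localized perturbations, which makes (10) a necessary condition for sustained turbulence. For wide smooth obstacles, the critical velocity is at least proportional to the width and is not set by a sonic condition. When such an obstacle is single-humped, the stable flow has no vortex at any velocity once the pump exceeds (22), that is, once $gn_\infty>\frac23(V_0+\delta)$. This threshold is sharp for weak losses.
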